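\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}

\title[Sharp strong instability of ground states]{The sharp range of strong instability for the NLS equation with potential on the star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q55; Secondary: 35B44, 35R02}
\keywords{Nonlinear Schr\"odinger equation, star graph, linear potential, ground state, strong instability, virial identity}

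\begin{document}

\begin{abstract}
We consider the mass-supercritical nonlinear Schr\"odinger equation on a star graph, with a $\delta$-interaction of strength $-\gamma$ at the vertex and a general negative decaying potential $V$. Above a frequency that does not depend on $\gamma\in\R$, we prove that ground states exist and that each of them is either orbitally stable or unstable by finite time blow-up. The sign of the constrained Hessian of the action decides which, and the degenerate case is included. For large $\gamma$ this covers all frequencies. For $V\equiv0$ we obtain blow-up in the whole unstable range, which answers a question of Fukaya and Ohta. An example shows that for general $V$ the restriction on the frequency cannot be removed. The main tool is a virial identity whose weight is built from the ground state.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a star graph with $N\ge1$ infinite edges. This paper concerns the Cauchy problem
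\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu=-\Delta_\gamma u+V(x)u-|u|^{p-1}u,\quad (t,x)\in\R\times\Gamma,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $p>1$, $\gamma\in\R$, and $\Delta_\gamma$ is the Laplacian with the vertex conditions
$$v_1(0)=\ldots=v_N(0)=:v(0),\qquad \sum_{e=1}^Nv_e'(0)=-\gamma v(0).$$
For the real potential $V=(V_e)_{e=1}^N$ we use the \textit{Assumptions} of Ardila, Cely and Goloshchapova \cite{ACG}:
\begin{itemize}
\item[\bf 1.] $V\in L^1(\Gamma)+L^\infty(\Gamma)$.
\item[\bf 2.] $V_e(x)\to0$ as $x\to\infty$.
\item[\bf 3.] $\int_0^\infty V_e|f|^2dx<0$ for all $f\in H^1(\R^+)\setminus\{0\}$.
\item[\bf 4.] $xV'\in L^1(\Gamma)+L^\infty(\Gamma)$.
\end{itemize}
Here $V'$ is the distributional derivative on the open edges. The model example is $V=-\beta/x^\alpha$ with $\beta>0$ and $0<\alpha<1$.

Let $E$ be the energy and $v^\lambda(x)=\lambda^{1/2}v(\lambda x)$. The main result of \cite{ACG} (Theorem 1.4 there) says that, for $p>5$ and $\gamma$ larger than a certain $\gamma^*$, a ground state $\varphi$ of frequency $\omega$ is orbitally unstable provided that
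\begin{equation}\label{scal}
\partial_\lambda^2E(\varphi^\lambda)|_{\lambda=1}<0.
\end{equation}
It gives no information on blow-up. Moreover, for $N\ge3$ the number $\gamma^*$ is a positive multiple of $\sqrt\omega$, so the condition $\gamma>\gamma^*$ confines $\omega$ to a bounded interval.

Instability by blow-up, or strong instability, is known for models with a single homogeneous potential term. For the attractive $\delta$-interaction on the line ($N=2$, $V\equiv0$, $\gamma>0$, $p>5$), Ohta and Yamaguchi \cite{OY} proved it when $E(\varphi)>0$. Fukaya and Ohta \cite{FO} weakened this condition to $\partial_\lambda^2E(\varphi^\lambda)|_{\lambda=1}\le0$, and also treated inverse power potentials on $\R^n$. Goloshchapova and Ohta \cite{GO} obtained the corresponding result on star graphs with $V\equiv0$.

These conditions do not reach the stability threshold. For $V\equiv0$ there is a frequency $\omega_c$ such that the symmetric standing wave is stable for $\omega<\omega_c$ and orbitally unstable for $\omega>\omega_c$; see \cite{FOO,AQFF,AG}, and \cite{Oh} for orbital instability at $\omega_c$ on the line. Some of the unstable waves satisfy $\partial_\lambda^2E(\varphi^\lambda)|_{\lambda=1}>0$. Whether they are strongly unstable is posed as an open problem in \cite[Section 1]{FO}. The simulations of Le Coz, Fukuizumi, Fibich, Ksherim and Sivan \cite[Section 6]{LFFKS} suggest that they are.

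We solve this problem, and we prove the same sharp statement for every potential satisfying Assumptions 1--4 when either $\omega$ or $\gamma$ is large. The new idea is to replace the dilation field $x\partial_x$ in the virial identity by a field $a(x)\partial_x$ adapted to the ground state. With the right $a$, the remainder in the virial inequality is a convex functional of the density $|u|^2$ plus a nonnegative phase term. An infinitesimal condition at the ground state then yields an inequality on the whole energy space.

\subsection{Notation}
We write $(f,g)_2=\int_\Gamma f\bar g\,dx$ and $\|\cdot\|_r$ for the norm of $L^r(\Gamma)$. The space $H^1=H^1(\Gamma)$ consists of the functions that are $H^1$ on each edge and continuous at the vertex. Its dual is $H^{-1}$, the real duality pairing is $\langle\cdot,\cdot\rangle$, and $\Sigma=\{v\in H^1:xv\in L^2\}$. A function on $[0,\infty)$ is identified with the function on $\Gamma$ that equals it on every edge. We put
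\begin{gather*}
k=\frac{p-1}2,\qquad M(v)=\|v\|_2^2,\qquad K(v)=\|v\|_{p+1}^{p+1},\\
F(v)=\|v'\|_2^2-\gamma|v(0)|^2+(Vv,v)_2,\qquad E(v)=\frac12F(v)-\frac{K(v)}{p+1}.
\end{gather*}
Let $H=-\Delta_\gamma+V$ be the self-adjoint operator associated with $F$ (see \cite[Appendix]{ACG}), and let $-\omega_0$ be the bottom of its spectrum. For $\omega>\omega_0$ the form $q=F+\omega M$ is equivalent to $\|\cdot\|_{H^1}^2$. Finally,
$$Q(x)=\big((k+1)\sech^2(kx)\big)^{1/(p-1)}$$
is the positive even solution of $-Q''+Q=Q^p$ in $H^1(\R)$.

\subsection{Standing waves and instability results}
Let $\omega>\omega_0$. The function $e^{i\omega t}\varphi$ solves the equation in \eqref{NLS} exactly when
\begin{equation}\label{S}
H\varphi+\omega\varphi-|\varphi|^{p-1}\varphi=0,
\end{equation}
that is, when $\varphi$ is a critical point of the action $S=E+\frac\omega2M$. We denote by $\mathcal M_\omega$ the set of minimizers of $S$ on the Nehari manifold $\{v\ne0:q(v)=K(v)\}$, and call its elements ground states. When it is not empty, $\mathcal M_\omega$ is the set of nontrivial solutions of least action, as in \cite{ACG}. Ground states are positive up to a constant phase (see Section \ref{S3}), and we always take them positive.

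\begin{proposition}\label{GS}
Let $p>1$ and let $V$ satisfy Assumptions 1--4. There is $\omega_*=\omega_*(p,N,V)$ such that $\mathcal M_\omega\neq\emptyset$ for all $\gamma\in\R$ and all $\omega>\max\{\omega_0,\omega_*\}$.
\end{proposition}

\begin{definition}
Let $N_\varepsilon(\varphi)=\{v\in H^1:\inf_\theta\|v-e^{i\theta}\varphi\|_{H^1}<\varepsilon\}$. The wave $e^{i\omega t}\varphi$ is \textit{orbitally stable} if for each $\varepsilon>0$ there is $\delta>0$ such that solutions starting in $N_\delta(\varphi)$ exist and stay in $N_\varepsilon(\varphi)$ for all $t\ge0$. If not, it is \textit{orbitally unstable}. It is \textit{strongly unstable} if every $N_\delta(\varphi)$ contains a datum whose solution blows up in finite time.
\end{definition}

For a positive solution $\varphi$ of \eqref{S} we set
\begin{gather*}
L_+=H+\omega-p\varphi^{p-1},\qquad L_-=H+\omega-\varphi^{p-1},\\
\mu(\varphi)=\inf\{\langle L_+f,f\rangle: f\in H^1\text{ real},\ \|f\|_2=1,\ (f,\varphi)_2=0\}.
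\end{gather*}
For a ground state with invertible $L_+$, the inequality $\mu(\varphi)>0$ is the usual slope condition $\partial_\omega M(\varphi_\omega)>0$ along the branch through $\varphi$. The next proposition is proved by classical methods. It contains \cite[Theorem 1.4]{ACG} and serves as our starting point.

\begin{proposition}\label{orb}
Let $p>1$, $\gamma\in\R$, $\omega>\omega_0$, let $V$ satisfy Assumption 1, and let $\varphi\in\mathcal M_\omega$. Then $e^{i\omega t}\varphi$ is orbitally stable if $\mu(\varphi)>0$ and orbitally unstable if $\mu(\varphi)<0$. Under Assumption 4, condition \eqref{scal} implies $\mu(\varphi)<0$.
\end{proposition}

Our main result is a necessary and sufficient condition for blow-up near a ground state.

\begin{theorem}\label{main}
Let $p>5$ and let $V$ satisfy Assumptions 1--4. There is $\omega^*=\omega^*(p,N,V)>0$ such that, for all $\gamma\in\R$, all $\omega>\max\{\omega_0,\omega^*\}$ and all $\varphi\in\mathcal M_\omega$, the following are equivalent:
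\begin{itemize}
\item[$(i)$] $e^{i\omega t}\varphi$ is orbitally unstable;
\item[$(ii)$] $\mu(\varphi)\le0$;
\item[$(iii)$] for all small $\delta>0$, the solution with $u_0=(1+\delta)\varphi$ blows up in finite time;
\item[$(iv)$] $e^{i\omega t}\varphi$ is strongly unstable.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $p>5$ and let $V$ satisfy Assumptions 1--4.
\begin{itemize}
\item[$(i)$] If $\gamma$ is large enough, then for every $\omega>\omega_0$ ground states exist, and each of them is either orbitally stable or strongly unstable.
\item[$(ii)$] For each $\gamma\in\R$ and all large $\omega$, ground states exist and all of them are strongly unstable.
\end{itemize}
\end{corollary}

Part $(ii)$ should be compared with \cite[Corollary 1.5]{ACG}, which concerns orbital instability for $V=-\beta/x^\alpha$ and $\gamma>\gamma^*$.

When $V\equiv0$ no largeness is needed and the threshold is explicit. For $\gamma>0$ and $\omega>\gamma^2/N^2$, the positive symmetric solution of \eqref{S} is
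$$\phi_\omega(x)=\omega^{\frac1{p-1}}Q(\sqrt\omega\,x+x_0),\qquad \tanh(kx_0)=\frac{\gamma}{N\sqrt\omega}.$$
For $p>5$ let $g_c$ be the unique root in $(0,1)$ of
\begin{equation}\label{gc}
\frac{p-5}{p-1}\int_g^1(1-s^2)^{\frac2{p-1}-1}ds=g(1-g^2)^{\frac2{p-1}-1}.
\end{equation}
Then $\omega_c=\gamma^2/(Ng_c)^2$ is the only critical point of $\omega\mapsto M(\phi_\omega)$ (see \eqref{slope}). It is the stability threshold mentioned above.

\begin{theorem}\label{delta}
Let $V\equiv0$, $p>5$ and $\gamma>0$.
\begin{itemize}
\item[$(i)$] If $\omega\ge\omega_c$, the solution with $u_0=(1+\delta)\phi_\omega$ blows up in finite time for every $\delta>0$. In particular, $e^{i\omega t}\phi_\omega$ is strongly unstable.
\item[$(ii)$] Every solution with $u_0\in\Sigma$ and $E(u_0)<E(\phi_{\omega_c})$ blows up in finite time.
\end{itemize}
\end{theorem}

Both parts are optimal: the wave is stable for $\omega<\omega_c$, and $e^{i\omega_ct}\phi_{\omega_c}$ is a global solution. One might hope that Theorem \ref{main} also holds at every frequency. This is false, even under \eqref{scal}.

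\begin{theorem}\label{example}
Let $N=2$ and let $p>5$ be close enough to $5$. There exist $\gamma>0$, a smooth $V$ satisfying Assumptions 1--4, $\omega>\omega_0$ and $\varphi\in\mathcal M_\omega$ such that \eqref{scal} holds, while all solutions starting near $\varphi$ are global and bounded in $H^1$.
\end{theorem}

Since $\gamma^*=0$ for $N=2$, the hypotheses of \cite[Theorem 1.4]{ACG} alone do not imply strong instability.

\begin{remark}
$(i)$ If $V_1=\ldots=V_N$, the symmetric solutions of \eqref{NLS} are the solutions of the problem with one edge and with $\gamma/N$ in place of $\gamma$. Hence Theorem \ref{main} and Corollary \ref{cor} also hold in the space of symmetric functions considered in \cite[Subsection 4.3]{ACG}.

$(ii)$ The number $\omega^*$ comes from a compactness argument and is not explicit. We do not know whether the restriction $\omega>\omega^*$ can be dropped for the particular potential $-\beta/x^\alpha$.
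\end{remark}

Section \ref{S2} contains the virial identities. Section \ref{S3} collects the properties of ground states and proves Proposition \ref{GS}. The remaining statements are proved in Section \ref{S4}; the central computation is Lemma \ref{key}. A weighted estimate for $H$ is given in the Appendix.

\section{Local existence and weighted virial identities}\label{S2}
We use the following facts from \cite[Proposition 2.2, Remark 2.5, and Step 1 of the proof of Proposition 2.6]{ACG}. Under Assumption 1, each $u_0\in H^1$ gives a unique maximal solution $u\in C([0,T),H^1)\cap C^1([0,T),H^{-1})$. It conserves $E$ and $M$. If $T<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as $t\to T$. If $u_0\in\Sigma$, then $u\in C([0,T),\Sigma)$.

We call a real $a\in C^\infty[0,\infty)$ a \textit{weight} if $a(0)=0$ and $a',a''$ are bounded. Under Assumptions 1 and 4, set $\Lambda_av=av'+\frac12a'v$ and
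\begin{equation}\label{Pa}
P_a(v)=\int_\Gamma\Big(a'|v'|^2+\frac{a''}4(|v|^2)'-\frac{aV'}2|v|^2-\frac{k\,a'}{p+1}|v|^{p+1}\Big)dx-\frac\gamma2a'(0)|v(0)|^2 .
\end{equation}
For $a(x)=x$ we write $\Lambda$ and $P$. Then $P(v^\lambda)=\lambda\partial_\lambda E(v^\lambda)$ and
\begin{equation}\label{Z}
Z(v):=2E(v)-P(v)=-\frac\gamma2|v(0)|^2+\frac{k-2}{p+1}K(v)+\big((V+\tfrac12xV')v,v\big)_2 .
\end{equation}
Virial identities with general weights are standard on $\R^n$, see \cite{OT}. We need the following version on $\Gamma$.

\begin{proposition}\label{vir}
Let Assumptions 1 and 4 hold, let $a$ be a weight, $A(x)=\int_0^xa$, and $u_0\in\Sigma$. Then $J_a(t)=\im\int_\Gamma a\bar u\,\partial_xu\,dx$ satisfies
$$\frac d{dt}\int_\Gamma A|u|^2dx=2J_a(t),\qquad J_a'(t)=2P_a(u(t)).$$
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $a$ have compact support. The first identity follows by pairing the equation with $iAu\in H^1$.

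If $v\in\dom(H)$, then $v_e''$ is integrable near $0$. Integration by parts gives
\begin{align*}
-\re\int_\Gamma v''\,\overline{\Lambda_av}\,dx&=\int_\Gamma\Big(a'|v'|^2+\frac{a''}4(|v|^2)'\Big)dx-\frac\gamma2a'(0)|v(0)|^2,\\
\re\int_\Gamma Vv\,\overline{\Lambda_av}\,dx&=\frac12\int_\Gamma V(a|v|^2)'dx=-\frac12\int_\Gamma aV'|v|^2dx.
\end{align*}
Here we used $a(0)=0$ and the fact that $xV(x)\to0$ as $x\to0$ (see \eqref{xV}). Thus $\re(Hv,\Lambda_av)_2$ equals the quadratic part $P^0_a(v)$ of \eqref{Pa}. In the same way, $\re(|v|^{p-1}v,\Lambda_av)_2=\frac k{p+1}\int_\Gamma a'|v|^{p+1}dx$ for $v\in H^1$.

For large $j$ let $u_j=(1+H/j)^{-1}u$ and $f_j=(1+H/j)^{-1}(|u|^{p-1}u)$. Then $u_j$ is continuous with values in $\dom(H)$ and $C^1$ with values in $H^1$, and $i\partial_tu_j=Hu_j-f_j$. Since $\Lambda_a$ is skew-symmetric on $H^1$ for the $L^2$ product,
$$\frac d{dt}\im(\Lambda_au_j,u_j)_2=2\re(i\partial_tu_j,\Lambda_au_j)_2=2P_a^0(u_j)-2\re(f_j,\Lambda_au_j)_2 .$$
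As $H^1$ is the form domain of $H$, we have $u_j\to u$ and $f_j\to|u|^{p-1}u$ in $H^1$, locally uniformly in $t$. Integrating in time and letting $j\to\infty$ proves the second identity.

\textit{Step 2.} In general, apply Step 1 to $a_R(x)=a(x)\chi(x/R)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. The functions $a_R/x$, $a_R'$ and $a_R''$ are bounded uniformly in $R\ge1$. Since $u\in C([0,T),\Sigma)$, dominated convergence applies to the integrated identities.
\end{proof}

We also need a bounded analogue of $\Lambda_a$. For real $\varphi,\psi\in H^1$ with $\varphi\ne0$ and $(\varphi,\psi)_2=0$, define
\begin{equation}\label{B}
Bv=\frac{(v,\varphi)_2\,\psi-(v,\psi)_2\,\varphi}{M(\varphi)},\qquad R_B(v)=\langle S'(v),Bv\rangle .
\end{equation}
The operator $B$ is skew-symmetric, extends to a bounded map $H^{-1}\to H^1$, and satisfies $B\varphi=\psi$. Hence every $H^1$ solution obeys
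\begin{equation}\label{JB}
\frac d{dt}\im(Bu,u)_2=2R_B(u),\qquad |(Bu,u)_2|\le C M(u_0).
\end{equation}

\begin{lemma}\label{blow}
Let Assumptions 1 and 4 hold. Let $a\ge0$ be a weight, let $B$ be zero or as in \eqref{B}, and let $u_0\in\Sigma$. If $P_a(u(t))+R_B(u(t))\le-c<0$ on $[0,T)$, then $T<\infty$.
\end{lemma}

\begin{proof}
Proposition \ref{vir} and \eqref{JB} give $J_a(t)\le C-2ct$. Therefore $0\le\int_\Gamma A|u|^2dx\le C'+2Ct-2ct^2$ on $[0,T)$.
\end{proof}

\section{Existence and properties of ground states}\label{S3}
Let $\omega>\omega_0$ and
$$\kappa=\inf_{v\ne0}\frac{q(v)}{\|v\|_{p+1}^2}>0.$$
The set $\mathcal M_\omega$ consists of the minimizers of this quotient, normalized by $q(\varphi)=K(\varphi)$. They solve \eqref{S}, and $\kappa=\|\varphi\|_{p+1}^{p-1}$.

If $\varphi\in\mathcal M_\omega$, then $|\varphi|\in\mathcal M_\omega$. If $|\varphi|$ vanished at the vertex, its outgoing derivatives would be nonnegative with sum zero, and uniqueness for the ODE would give $\varphi=0$. A zero inside an edge would be a double zero, and would force a zero at the vertex. So $|\varphi|>0$, and the equality $\||\varphi|'\|_2=\|\varphi'\|_2$ shows that the phase is constant.

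Fix a positive $\varphi\in\mathcal M_\omega$. By the definition of $\kappa$,
\begin{equation}\label{level}
K(v)=K(\varphi)\quad\Longrightarrow\quad S(v)\ge S(\varphi).
\end{equation}
Consequently the set
$$\mathcal A(\varphi)=\{v\in H^1:\ S(v)<S(\varphi),\ K(v)>K(\varphi)\}$$
is invariant under the flow, as in \cite{OY,FO}. It contains $(1+\delta)\varphi$ for every $\delta>0$. The second-order condition for the quotient gives
\begin{equation}\label{morse}
\langle L_+f,f\rangle\ge0\quad\text{for real }f\text{ with }(f,\varphi^p)_2=0 .
\end{equation}
Since $L_-\varphi=0$, we also have
\begin{equation}\label{Lm}
\langle L_-f,f\rangle=\int_\Gamma\Big|f'-\frac{\varphi'}\varphi f\Big|^2dx .
\end{equation}
The forms of $L_\pm$ are compact perturbations of $q$. Hence $L_-$ is coercive in $H^1$ on $\{(f,\varphi)_2=0\}$. The same holds for $L_+$ if $\mu(\varphi)>0$, and the infimum $\mu(\varphi)$ is attained if it is zero.

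\begin{lemma}\label{Pprime}
Let Assumptions 1 and 4 hold, let $\varphi\in H^1$ be a positive solution of \eqref{S}, and let $a$ be a weight. Then $\varphi\in\Sigma$, $\Lambda_a\varphi\in H^1$, and
$$(\Lambda_a\varphi,\varphi)_2=0,\qquad P_a(\varphi)=0,\qquad P_a'(\varphi)=L_+\Lambda_a\varphi.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{app} with $U=\mathbf 1_{\{x>\ell\}}\varphi^{p-1}$, $y=\mathbf 1_{\{x\le\ell\}}\varphi^p$ and $\ell$ large. This gives $\varphi\in\Sigma$ and $\Lambda_a\varphi\in H^1$. Orthogonality follows from $2\varphi\Lambda_a\varphi=(a\varphi^2)'$.

Let $f\in H^1$ be compactly supported and smooth on each closed edge. The integrations by parts of Proposition \ref{vir} give $P_a(v)=\langle S'(v),\Lambda_av\rangle$ for $v=\varphi+sf$. We evaluate and differentiate this at $s=0$, using $S'(\varphi)=0$. Such $f$ are dense in $H^1$, so the lemma follows.
\end{proof}

Let $\kappa_\R=\|Q\|_{L^{p+1}(\R)}^{p-1}$. This is the best constant in $\|f\|^2_{H^1(\R)}\ge\kappa_\R\|f\|^2_{L^{p+1}(\R)}$. Applying that inequality on each edge, we get
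\begin{equation}\label{line}
\|v\|_{H^1}^2\ge\kappa_\R\|v\|_{p+1}^2\quad\text{if }v\in H^1(\Gamma),\ v(0)=0.
\end{equation}

\begin{lemma}\label{exist}
Let Assumptions 1 and 2 hold and $\omega=1>\omega_0$. If $\kappa<\kappa_\R$, then $\mathcal M_1\ne\emptyset$.
\end{lemma}

\begin{proof}
Take $v_j$ with $K(v_j)=1$, $q(v_j)\to\kappa$ and $v_j\rightharpoonup v$ in $H^1$. Then $q(v_j)=q(v)+q(v_j-v)+o(1)$. Since $v_j\to v$ locally uniformly, Assumption 2 and \eqref{line} give $q(v_j-v)\ge\kappa_\R\|v_j-v\|_{p+1}^2+o(1)$. By the Brezis--Lieb lemma,
$$\kappa\ge\kappa K(v)^{\frac2{p+1}}+\kappa_\R(1-K(v))^{\frac2{p+1}}.$$
This forces $K(v)=1$, so $v$ minimizes the quotient.
\end{proof}

Put $h=\omega^{-1/2}$. The change of unknown $u\mapsto h^{2/(p-1)}u(h^2t,hx)$ replaces $(\omega,\gamma,V)$ by $(1,h\gamma,V_h)$, where $V_h(x)=h^2V(hx)$. It preserves ground states, stability, blow-up and the sign of $\mu$. We call the result the \textit{rescaled problem}; this device comes from \cite{FuO} and is also used in \cite{ACG}. In the rescaled problem we write $\gamma$ again for $h\gamma$.

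\begin{lemma}\label{resc}
Let Assumptions 1--4 hold. There are $\varepsilon_h=o(h)$ and $c_0,C>0$, all independent of $\gamma$, such that for small $h$ every rescaled problem with $\omega_0<1$ satisfies
\begin{gather}
\int_\Gamma(|V_h|+|xV_h'|)|f||g|\,dx\le C\varepsilon_h\|f\|_{H^1}\|g\|_{H^1},\qquad |xV_h|\le\varepsilon_h(1+x),\label{small}\\
\kappa\le\kappa_\R-c_0h^2,\qquad \kappa\le C(N-\gamma+C\varepsilon_h),\qquad\gamma\le N+1,\label{kap}\\
\|v\|_{H^1}^2\le C\big(q(v)+\|v\|_{p+1}^2\big).\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varepsilon_h$ be the supremum, over unit intervals $I$ in the edges, of
$$\int_I(|V_h|+|xV_h'|)\,dx=h\int_{hI}(|V|+|xV'|)\,dx.$$
By absolute continuity of the integral, $\varepsilon_h=o(h)$. The Sobolev inequality on unit intervals and \eqref{xV} give \eqref{small}.

By Assumption 4, $V$ is continuous on the open edges. By Assumption 3, $V_1\le-c<0$ on some interval $[x_1-d,x_1+d]\subset(0,\infty)$. Test the quotient with $Q(x-x_1/h)$ on the first edge, cut off to $|x-x_1/h|\le d/h$. The cutoff errors are $O(e^{-c'/h})$, and $V_h\le-ch^2$ on the support. This proves the first inequality in \eqref{kap}. The other two follow from $0<q(e^{-x})=N-\gamma+O(\varepsilon_h)$.

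Finally, \eqref{coer} follows from \eqref{small}, from $\gamma\le N+1$, and from the inequality $|v(0)|^2\le\eta\|v'\|_2^2+C_\eta\|v\|_{p+1}^2$, valid for every $\eta>0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{GS}]
For small $h$, \eqref{kap} allows us to apply Lemma \ref{exist} to the rescaled problem.
\end{proof}

\section{Instability of standing waves}\label{S4}
\subsection{Orbital stability and instability}
The stability argument below is that of \cite{W86,GSS}. The instability argument is a version of the Lyapunov method of \cite{GR,Oh}.

\begin{proof}[\bf Proof of Proposition \ref{orb}]
Let $\mu(\varphi)>0$. Then $S''(\varphi)$ is coercive on $\{(f,\varphi)_2=0\}$. For large $C$, the conserved functional $S-S(\varphi)+C(M-M(\varphi))^2$ therefore has a critical point at $\varphi$ whose Hessian is coercive on $\{\im(f,\varphi)_2=0\}$. By phase invariance, this functional controls the squared distance to the orbit of $\varphi$ near that orbit. Stability follows.

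Let $\mu(\varphi)<0$. Choose a real $\psi$ with $(\psi,\varphi)_2=0$ and $\langle L_+\psi,\psi\rangle<0$. By \eqref{morse} we may assume that $(\psi,\varphi^p)_2>0$. With $B$ as in \eqref{B}, at $s=0$ we have
$$\partial_sS(e^{sB}\varphi)=0,\qquad\partial_s^2S(e^{sB}\varphi)<0,\qquad\partial_sK(e^{sB}\varphi)>0.$$
So $e^{sB}\varphi\in\mathcal A(\varphi)$ for small $s>0$. Moreover, there are $s_0,\varepsilon>0$ such that, for $v\in N_\varepsilon(\varphi)$, the function $S(e^{sB}v)$ is concave on $[-s_0,s_0]$ and $K(e^{-s_0B}v)<K(\varphi)$.

If also $v\in\mathcal A(\varphi)$, then $K(e^{sB}v)=K(\varphi)$ for some $s\in(-s_0,0)$. By \eqref{level} and concavity, $S(\varphi)\le S(v)+sR_B(v)$. Thus $R_B(v)\le-(S(\varphi)-S(v))/s_0$. In view of \eqref{JB}, no solution starting in $\mathcal A(\varphi)$ stays in $N_\varepsilon(\varphi)$ for all $t\ge0$.

Under Assumption 4 we have $\Lambda\varphi\in H^1$, so $\lambda\mapsto\varphi^\lambda$ is $C^1$ in $H^1$. Since $S'(\varphi)=0$, the left side of \eqref{scal} equals $\langle L_+\Lambda\varphi,\Lambda\varphi\rangle$. The last assertion follows from $(\Lambda\varphi,\varphi)_2=0$.
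\end{proof}

\subsection{The adapted weight and proof of Theorem \ref{delta}}\label{weight}
In this subsection $V\equiv0$ and $p>5$. After rescaling, $\omega=1$ and $g:=\gamma/N\in(0,1)$. Write $\phi=Q(\cdot+x_0)$, where $\tanh(kx_0)=g$, and set
$$\tau=-\frac{\phi'}\phi=\tanh\big(k(x+x_0)\big),\qquad r(x)=\frac1{\phi(x)^2}\int_x^\infty\phi(y)^2dy,\qquad \sigma=1-2\tau r.$$
Then
\begin{equation}\label{ode}
\tau(0)=g,\qquad\tau'=k(1-\tau^2)=\frac k{k+1}\phi^{p-1},\qquad r'=-\sigma .
\end{equation}
We have $\phi(x)^2=2\int_x^\infty\tau\phi^2dy$ and $\tau(x)<\tau(y)<1$ for $y>x$. Hence $2\tau r<1<2r$, which gives
\begin{equation}\label{sig}
0<\sigma<1-g.
\end{equation}
Define
\begin{equation}\label{a}
b=\frac g{\tau'(0)r(0)},\qquad \nu=k-2-kb,\qquad a(x)=x+b\big(r(x)-r(0)\big).
\end{equation}
The function $a$ is a weight. If $\nu\ge0$, then $a'=1-b\sigma\ge2/k$, so $a\ge0$.

The number $\nu$ measures the slope of the mass. Indeed, the substitution $s=\tau(y)$ gives
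$$r(0)=\frac{I(g)}{k(1-g^2)^{1/k}},\qquad I(g)=\int_g^1(1-s^2)^{\frac1k-1}ds .$$
In the original variables, $g=\gamma/(N\sqrt\omega)$ and $M(\phi_\omega)=C\omega^{\frac1k-\frac12}I(g)$. Therefore
\begin{equation}\label{slope}
\nu=k-2-\frac g{(1-g^2)r(0)}=-2k\,\omega\,\partial_\omega\log M(\phi_\omega).
\end{equation}
Since $r'<0$, the value $r(0)$ decreases as $x_0$, or equivalently $g$, increases. So $\nu$ decreases strictly from $k-2>0$ to $-\infty$ on $0<g<1$. The equation $\nu=0$ is \eqref{gc}. Thus $\nu\ge0$ if and only if $\omega\ge\omega_c$.

By convexity of $\rho\mapsto\rho^{(p+1)/2}$,
$$\Psi(v):=\frac{|v|^{p+1}-\phi^{p+1}}{p+1}-\frac{\phi^{p-1}}2\big(|v|^2-\phi^2\big)\ge0 .$$

\begin{lemma}\label{key}
For every $v\in H^1(\Gamma)$,
\begin{equation}\label{id}
\begin{split}
P_a(v)={}&2\big(E(v)-E(\phi)\big)-\frac\nu{p+1}\big(K(v)-K(\phi)\big)\\
&-b\int_\Gamma\Big(\sigma|v'+\tau v|^2+k(1-\sigma)\Psi(v)\Big)dx .
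\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=|v|^2$. By \eqref{Pa} and $a'=1-b\sigma$, we have $P_a=P-bY$, where
$$Y(v)=\int_\Gamma\Big(\sigma|v'|^2+\frac{\sigma'}4\rho'-\frac{k\sigma}{p+1}|v|^{p+1}\Big)dx-\frac\gamma2\sigma(0)\rho(0).$$
Put $m=\tau'r+\tau\sigma$. From \eqref{ode} we get $\sigma'=-2\tau'r+2\tau\sigma$ and $\tau''=-2k\tau\tau'$. Hence
$$\frac{\sigma'}4-\sigma\tau=-\frac m2,\qquad m'=\tau''r+\tau\sigma'=2\sigma\tau^2-k(1-\sigma)\phi^{p-1}.$$
Since $|v'|^2=|v'+\tau v|^2-\tau\rho'-\tau^2\rho$, an integration by parts yields
\begin{align*}
\int_\Gamma\Big(\sigma|v'|^2+\frac{\sigma'}4\rho'\Big)dx
&=\int_\Gamma\Big(\sigma|v'+\tau v|^2-\frac m2\rho'-\sigma\tau^2\rho\Big)dx\\
&=\int_\Gamma\Big(\sigma|v'+\tau v|^2-\frac k2(1-\sigma)\phi^{p-1}\rho\Big)dx+\frac N2m(0)\rho(0).
\end{align*}
By the choice of $b$, we have $Nm(0)=\gamma/b+\gamma\sigma(0)$. So the vertex term of $bY(v)$ is $\frac\gamma2\rho(0)$, and it cancels the vertex term in \eqref{Z}. As $2E-P_a=Z+bY$, we obtain
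\begin{align*}
2E(v)-P_a(v)={}&\frac\nu{p+1}K(v)+b\int_\Gamma\sigma|v'+\tau v|^2dx\\
&+bk\int_\Gamma(1-\sigma)\Big(\frac{|v|^{p+1}}{p+1}-\frac{\phi^{p-1}}2\rho\Big)dx .
\end{align*}
Subtract the same formula for $v=\phi$, and use $P_a(\phi)=0$ and $\phi'+\tau\phi=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{delta}]
$(i)$ The solution is symmetric, so we may assume $N=1$. Testing the quotient with $Q|_{\R^+}$ gives $\kappa<\kappa_\R$. By Lemma \ref{exist} a ground state exists. It equals $\phi$, which is the only positive $H^1$ solution on the half-line. Hence the solution with $u_0=(1+\delta)\phi$ stays in $\mathcal A(\phi)$. Since $\nu\ge0$, \eqref{id} and \eqref{sig} give
$$P_a(u(t))\le2\big(E(u_0)-E(\phi)\big)\le2\big(S(u_0)-S(\phi)\big)<0,$$
and Lemma \ref{blow} applies.

$(ii)$ At $\omega=\omega_c$ we have $\nu=0$. So $P_a(v)\le2(E(v)-E(\phi))$ for all $v\in H^1(\Gamma)$, and Lemma \ref{blow} applies again.
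\end{proof}

\subsection{The rescaled problem and proof of the main result}
Let $p>5$ and let Assumptions 1--4 hold. Throughout this subsection we consider a sequence of rescaled problems with $h_n\to0$, arbitrary vertex parameters $\gamma_n$, and positive ground states $\varphi_n$. The index $n$ marks the objects of the $n$-th problem, and constants do not depend on $n$. By \eqref{kap} and \eqref{coer}, the sequence $\varphi_n$ is bounded in $H^1$.

We shall distinguish small ground states, ground states of nonpositive energy, and ground states of positive energy. The second case contains the stability threshold, and we begin with it.

\begin{lemma}\label{limit}
Suppose that $\inf\kappa_n>0$ and $E_n(\varphi_n)\le0$. Then, along a subsequence, $\gamma_n\to\gamma\in(0,N)$ and $\varphi_n\to\phi$ in $H^1$, where $\phi$ is the profile of Subsection \ref{weight}.
\end{lemma}

\begin{proof}
By Lemma \ref{Pprime}, $Z_n(\varphi_n)=2E_n(\varphi_n)\le0$. So \eqref{Z} and \eqref{small} give $\liminf\gamma_n\varphi_n(0)^2>0$. Using \eqref{kap}, we find a subsequence with $\gamma_n\to\gamma\in(0,N)$ and $\varphi_n\rightharpoonup\phi\ge0$, where $\phi(0)>0$.

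The limit solves \eqref{S} with $V\equiv0$ and $\omega=1$. Let $q$ and $\kappa$ refer to this limit problem. Since $q(\phi)=K(\phi)$ and $q_n\to q$ uniformly on bounded sets,
$$\kappa\le\|\phi\|_{p+1}^{p-1}\le\liminf\kappa_n\le\limsup\kappa_n\le\kappa.$$
Hence $q(\varphi_n)=K(\varphi_n)+o(1)\to q(\phi)$. As $\gamma<N$, the form $q$ is coercive, and the convergence is strong.

On the edges, $\phi_e=Q(\cdot+x_e)$ with $|x_e|$ independent of $e$ and $\sum_e\tanh(kx_e)=\gamma>0$. Suppose that some $x_e$ is negative. Then at least two others are positive. Two edges with opposite shifts together carry a full copy of $Q$, so $\|\phi\|_{p+1}^{p-1}>\kappa_\R$. This contradicts \eqref{kap}.
\end{proof}

Merely passing to the limit in \eqref{id} would lose a neighborhood of the threshold. We avoid this loss by correcting $\Lambda_a$ with an operator of the form \eqref{B}.

\begin{lemma}\label{near}
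Suppose that $\gamma_n\to\gamma\in(0,N)$, that $\varphi_n\to\phi$ in $H^1$, and that $\mu(\varphi_n)\le0$. Then for large $n$ the ground state $\varphi_n$ has property $(iii)$ of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Objects without an index refer to the limit problem, and $a,b,\nu$ are given by \eqref{a}. Let $L_n$ and $L$ be the operators $L_+$ of $\varphi_n$ and $\phi$, acting from real $H^1$ to real $H^{-1}$. Then $L_n\to L$ in norm.

\textit{Step 1. The slope.} The operator $L$ is Fredholm of index zero. An element of its kernel is a multiple of $\phi'$ on each edge, and the multiples agree because $\phi'(0)\ne0$. The vertex condition for $\phi'$ would read $\phi''(0)=g^2\phi(0)$. This fails, since $\phi''=(\tau^2-\tau')\phi$. So $L$ is invertible, and $L_n^{-1}\to L^{-1}$. Put
$$\nu_n=2(p-1)\frac{(L_n^{-1}\varphi_n,\varphi_n)_2}{M(\varphi_n)},\qquad \chi_n=-2L_n^{-1}\varphi_n+\frac{\nu_n}{p-1}\varphi_n .$$
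Since $L_n\varphi_n=-(p-1)\varphi_n^p$, we have
\begin{equation}\label{chi}
(\chi_n,\varphi_n)_2=0,\qquad L_n\chi_n=-2\varphi_n-\nu_n\varphi_n^p .
\end{equation}
Differentiating \eqref{id} at $\phi$ and using Lemma \ref{Pprime}, we get
\begin{equation}\label{Lchi}
L\Lambda_a\phi=P_a'(\phi)=-2\phi-\nu\phi^p .
\end{equation}
Thus $\Lambda_a\phi=-2L^{-1}\phi+\frac\nu{p-1}\phi$. This function is orthogonal to $\phi$, and therefore $\nu_n\to\nu$.

We claim that $\nu_n\ge0$. Otherwise $\eta=L_n^{-1}\varphi_n$ satisfies $\langle L_n\eta,\eta\rangle=(\eta,\varphi_n)_2<0$. Every real $f$ orthogonal to $\varphi_n$ satisfies $\langle L_n\eta,f\rangle=0$. By \eqref{morse}, $L_n$ is not negative definite on any plane, so $\langle L_nf,f\rangle\ge0$. Hence $\mu(\varphi_n)=0$. A minimizer $f$ satisfies $L_nf\in\R\varphi_n$, so it is a nonzero multiple of $\eta$. This contradicts $(\eta,\varphi_n)_2\neq0$. The claim follows, and with it $\nu\ge0$ and $a\ge0$.

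\textit{Step 2. The correction.} Let $\psi_n=\chi_n-\Lambda_a\varphi_n$. By Lemma \ref{Pprime}, \eqref{chi} and \eqref{Lchi}, we have $(\psi_n,\varphi_n)_2=0$ and
$$L_n\psi_n=-2\varphi_n-\nu_n\varphi_n^p-P_{a,n}'(\varphi_n)\to0\quad\text{in }H^{-1}.$$
So $\psi_n\to0$ in $H^1$. Let $B_n$ and $R_n$ be given by \eqref{B} for the pair $\varphi_n,\psi_n$. Then $\|B_n\|_{L^2\to H^1}\to0$ and $R_n'(\varphi_n)=L_n\psi_n$. With $b_0=bkg/2$, define the phase-invariant functionals
\begin{align*}
G_n&=2E_n+b_0S_n-\frac{\nu_n}{p+1}K-P_{a,n}-R_n,\\
G&=2E+b_0S-\frac{\nu}{p+1}K-P_a .
\end{align*}
Since $E_n'(\varphi_n)=-\varphi_n$, \eqref{chi} gives the exact equality
\begin{equation}\label{crit}
G_n'(\varphi_n)=-2\varphi_n-\nu_n\varphi_n^p-L_n(\Lambda_a\varphi_n+\psi_n)=0 .
\end{equation}

The difference $G_n-G$ is the sum of a quadratic form of norm $o(1)$ on $H^1$, a term $o(1)K$, and $-R_n$. The derivatives of $S_n$ up to order three are uniformly bounded on bounded sets. Hence $G_n\to G$ in $C^2$ on bounded subsets of $H^1$. Moreover,
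$$|R_n(v)|\le C\big(\|v\|_{H^1}+\|v\|_{p+1}^p\big)\|B_nv\|_{H^1}.$$
Therefore, uniformly in $v$,
\begin{equation}\label{err}
|G_n(v)-G(v)|\le o(1)\big(1+\|v\|_{H^1}^2+K(v)\big)\quad\text{if }M(v)\le2M(\phi).
\end{equation}

\textit{Step 3. Coercivity of $G$.} By \eqref{Lm},
$$S(v)-S(\phi)=\frac12\|v'+\tau v\|_2^2-\int_\Gamma\Psi(v)\,dx.$$
Together with \eqref{id} and \eqref{sig}, this gives
\begin{equation}\label{G}
G(v)-G(\phi)\ge\frac{b_0}2\mathcal D(v),\qquad\mathcal D(v):=\|v'+\tau v\|_2^2+\int_\Gamma\Psi(v)\,dx .
\end{equation}
By homogeneity in the pair $(|v|,\phi)$,
$$\Psi(v)\ge c\,\phi^{p-1}(|v|-\phi)^2,\qquad\Psi(v)\ge c|v|^{p+1}-C\phi^{p+1}.$$
Write $v=z\phi+v^\perp$ with $z\in\mathbb C$ and $(v^\perp,\phi)_2=0$. Coercivity of $L_-$ gives $\|v^\perp\|_{H^1}^2\le C\mathcal D(v)$. Since $\big||z|-1\big|\phi\le\big||v|-\phi\big|+|v^\perp|$, we also have $(|z|-1)^2\le C\mathcal D(v)$. With $d(v)=\inf_\theta\|v-e^{i\theta}\phi\|_{H^1}$, we conclude that
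\begin{equation}\label{dist}
d(v)^2\le C\mathcal D(v),\qquad\|v\|_{H^1}^2+K(v)\le C\big(1+\mathcal D(v)\big)\qquad(v\in H^1).
\end{equation}

\textit{Step 4. Minimality of $\varphi_n$.} We show that, for large $n$,
\begin{equation}\label{min}
G_n(v)\ge G_n(\varphi_n)\quad\text{whenever }M(v)\le2M(\phi).
\end{equation}
By \eqref{G} and \eqref{dist}, $G''(\phi)$ is coercive on $\{\im(f,\phi)_2=0\}$. By the $C^2$ convergence there is $d_0>0$ such that, for large $n$,
$$\langle G_n''(w)f,f\rangle\ge0\quad\text{if }\|w-\phi\|_{H^1}\le d_0\text{ and }\im(f,\varphi_n)_2=0.$$
Suppose that $d(v)\le d_1$, where $d_1$ is small and fixed. Rotate the phase of $v$ so that $(v,\varphi_n)_2>0$. For large $n$ we then have $\|v-\phi\|_{H^1}\le d_0$. So $G_n$ is convex on the segment from $\varphi_n$ to $v$, and \eqref{min} follows from \eqref{crit}.

If $d(v)\ge d_1$, then \eqref{G} and \eqref{dist} give $G(v)-G(\phi)\ge c(1+\|v\|_{H^1}^2+K(v))$. In this case \eqref{min} follows from \eqref{err} and $G_n(\varphi_n)\to G(\phi)$.

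\textit{Step 5. Blow-up.} Let $u_0=(1+\delta)\varphi_n\in\Sigma$, with $\delta>0$ so small that $M(u_0)\le2M(\phi)$. The solution stays in $\mathcal A(\varphi_n)$. Since $\nu_n\ge0$, \eqref{min} yields
$$P_{a,n}(u(t))+R_n(u(t))\le(2+b_0)\big(S_n(u_0)-S_n(\varphi_n)\big)<0 .$$
Lemma \ref{blow} completes the proof.
\end{proof}

Ground states of positive energy may escape to infinity along an edge. For them we use the ordinary virial identity, in the spirit of \cite{OY}. Assumption 4 does not control second derivatives of $E(v^\lambda)$, and the following lemma makes up for this. We write $w_s=w^{\lambda}$ with $\lambda=e^s$.

\begin{lemma}\label{almost}
Suppose that $\inf\kappa_n>0$. Let $w=w(n)\in H^1$ satisfy $K(w)=K(\varphi_n)$ and $D:=S_n(w)-S_n(\varphi_n)=o(h_n^2)$. Then for large $n$,
$$\|w_s-w\|_{H^1}\le C\big(s/h_n+\sqrt D\big),\qquad0\le s\le1 .$$
\end{lemma}

\begin{proof}
We omit the index $n$. By \eqref{coer} and $\inf\kappa_n>0$, the forms $q$ are uniformly coercive. Also $2D=q(w)-\kappa\|w\|_{p+1}^2\ge0$, so $w$ is bounded in $H^1$.

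\textit{Step 1.} Let $R\ge1$. Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ and $|\chi_j'|\le Ch/R$, such that $\chi_2=0$ for $x\le R/h$ and $\chi_2=1$ for $x\ge\ell:=2R/h$. By \eqref{line},
\begin{align*}
q(w)&\ge q(\chi_1w)+q(\chi_2w)-Ch^2R^{-2}\\
&\ge\kappa\|\chi_1w\|_{p+1}^2+\kappa_\R\|\chi_2w\|_{p+1}^2-Ch^2\Big(R^{-2}+\sup_{x\ge R}|V|\Big).
\end{align*}
The triangle inequality in $L^{(p+1)/2}$ gives $\|\chi_1w\|_{p+1}^2+\|\chi_2w\|_{p+1}^2\ge\|w\|_{p+1}^2$. Hence, by \eqref{kap},
$$c_0\|\chi_2w\|_{p+1}^2\le2Dh^{-2}+C\Big(R^{-2}+\sup_{x\ge R}|V|\Big).$$
By Assumption 2 and interpolation with the $H^1$ bound, $\|\chi_2w\|_\infty$ is as small as we wish when $R$ and $n$ are large. We fix $R$ so that, for large $n$, the function $U=\mathbf 1_{\{x>\ell\}}|w|^{p-1}$ satisfies $(Uf,f)_2\le\frac12q(f)$ on $H^1$.

\textit{Step 2.} Let $f\in H^1$ solve $(H+1-U)f=\mathbf 1_{\{x\le\ell\}}|w|^{p-1}w$. Lemma \ref{app} and \eqref{small} give $\|\Lambda f\|_{H^1}\le C/h$. Consequently $\|f_s-f\|_{H^1}\le Cs/h$.

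The remainder $z=w-f$ solves $(H+1-U)z=S'(w)$, so $\frac12q(z)\le\langle S'(w),z\rangle$. By convexity of $\|\cdot\|_{p+1}^2$ and $\kappa=\|w\|_{p+1}^{p-1}$, for all real $t$ we have
$$0\le q(w+tz)-\kappa\|w+tz\|_{p+1}^2\le2D+2t\langle S'(w),z\rangle+t^2q(z).$$
Thus $\langle S'(w),z\rangle^2\le2Dq(z)$, and so $q(z)\le8D$. It follows that $\|z_s-z\|_{H^1}\le C\sqrt D$.
\end{proof}

\begin{lemma}\label{pos}
Suppose that $\inf\kappa_n>0$ and $E_n(\varphi_n)>0$. Then for large $n$ the ground state $\varphi_n$ has property $(iii)$ of Theorem \ref{main}.
\end{lemma}

\begin{proof}
We omit the index $n$. We claim that, for large $n$,
\begin{equation}\label{claim}
v\in\mathcal A(\varphi),\quad M(v)\le2S(\varphi)\quad\Longrightarrow\quad P(v)<2\big(S(v)-S(\varphi)\big).
\end{equation}
The condition $E(\varphi)>0$ means that $M(\varphi)<2S(\varphi)$. So \eqref{claim} applies along the solution with datum $(1+\delta)\varphi$ for small $\delta>0$, and Lemma \ref{blow} gives the result.

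Suppose that \eqref{claim} fails along a subsequence, for some $v=v(n)$. Put $e_0=2S(\varphi)-M(v)\in[0,C]$. Then $Z(v)\le e_0$. From $S(v)<S(\varphi)$ and \eqref{coer} we get $\|v\|_{H^1}^2\le C(1+K(v))$. Since $\gamma\le N+1$ and $|v(0)|^2\le C\|v'\|_2$, formulas \eqref{Z} and \eqref{small} give
$$K(v)\le C\sqrt{1+K(v)}+C\varepsilon_hK(v).$$
So $v$ is bounded in $H^1$.

Write $v=w_{s_*}$, where $K(w)=K(\varphi)$ and $0<s_*\le C$. On $[0,s_*]$ set
$$y(s)=S(w_s)-S(\varphi),\qquad z(s)=2y(s)-y'(s)=Z(w_s)-e_0.$$
Then $D:=y(0)\ge0$ by \eqref{level}, while $y(s_*)<0$ and $z(s_*)\le0$. By \eqref{Z},
$$e^{-s}z(s)=-\frac\gamma2|w(0)|^2+\frac{k-2}{p+1}K(\varphi)e^{(k-1)s}-e_0e^{-s}+\zeta(s),$$
where $\zeta(s)=e^{-s}\big((V_h+\frac12xV_h')w_s,w_s\big)_2$. The sum of the first three terms has derivative at least $c>0$. If $\eta$ denotes the oscillation of $\zeta$ on $[0,s_*]$, it follows that $e^{-s}z(s)\le\eta-c(s_*-s)$. Integrating $(e^{-2s}y)'=-e^{-2s}z$ over $[0,s_*]$, we find
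\begin{equation}\label{final}
D+c's_*^2\le\eta s_* .
\end{equation}

By \eqref{small}, $\eta\le C\varepsilon_h$. So \eqref{final} gives $s_*\le C\varepsilon_h$ and $D\le C\varepsilon_h^2=o(h^2)$. Now Lemma \ref{almost} applies. Together with \eqref{small}, it improves the bound on $\eta$ to
$$\eta\le C\varepsilon_h\big(s_*/h+\sqrt D\big)=o(1)\big(s_*+\sqrt D\big).$$
Then \eqref{final} becomes $D+c's_*^2\le o(1)(D+s_*^2)$. This is impossible, because $s_*>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The implications $(iii)\Rightarrow(iv)\Rightarrow(i)$ are immediate, and $(i)\Rightarrow(ii)$ is part of Proposition \ref{orb}.

Suppose that no $\omega^*$ makes $(ii)\Rightarrow(iii)$ true. Then there is a sequence of rescaled problems with $h_n\to0$ and $\mu(\varphi_n)\le0$ for which $(iii)$ fails. Lemmas \ref{limit}, \ref{near} and \ref{pos} exclude every subsequence with $\inf\kappa_n>0$. Hence $\kappa_n\to0$, and \eqref{coer} gives $\varphi_n\to0$ in $H^1$.

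Let $f$ be real with $\|f\|_2=1$ and $(f,\varphi_n)_2=0$. The function $\tilde f=f-\frac{f(0)}{\varphi_n(0)}\varphi_n$ vanishes at the vertex, and $\|\tilde f\|_2\ge1$. Since $L_-\varphi_n=0$, for large $n$ we obtain
$$\langle L_+f,f\rangle\ge\langle L_-\tilde f,\tilde f\rangle-(p-1)\|\varphi_n\|_\infty^{p-1}\ge1-C\varepsilon_{h_n}-p\|\varphi_n\|_\infty^{p-1}\ge\frac12.$$
This contradicts $\mu(\varphi_n)\le0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
$(i)$ For $\gamma>0$, testing $F$ with $e^{-\gamma x/N}$ and using Assumption 3 gives $\omega_0\ge\gamma^2/N^2$. So for large $\gamma$, Proposition \ref{GS} and Theorem \ref{main} cover all $\omega>\omega_0$.

$(ii)$ Existence is Proposition \ref{GS}. If $\gamma$ is fixed and $\omega_n\to\infty$, the rescaled parameters $\gamma_n$ tend to zero. Hence $\inf\kappa_n>0$, and Lemma \ref{limit} shows that $E_n(\varphi_n)>0$ for large $n$, whatever the choice of ground states. Lemma \ref{pos} now applies.
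\end{proof}

\subsection{An unstable ground state without blow-up}
\begin{proof}[\bf Proof of Theorem \ref{example}]
Identify $\Gamma$ with $\R$. Let $Q_5$ be the function $Q$ for $p=5$, so that $Q_5^2=\sqrt3\sech(2x)$, and let $M_5=M(Q_5)$.

\textit{Step 1. The potential.} Put $W(x)=-(2+\cos8x)e^{-x^2/\ell^2}$ and
$$c_1=\int_\R xW'Q_5^2\,dx,\qquad c_2=-\int_\R(x^2W''+3xW')Q_5^2\,dx.$$
We have $\int_\R\cos(\xi x)Q_5^2\,dx=M_5\sech(\pi\xi/4)$. Differentiating in $\xi$ and writing $y=2\pi$, we find that, as $\ell\to\infty$,
$$c_1\to M_5\,y\sech y\tanh y,\qquad c_2\to M_5\,y\sech y\,\big(y(2\tanh^2y-1)-3\tanh y\big).$$
Both limits are positive. Fix $\ell$ with $c_1,c_2>0$. The Fourier transforms of $-W$ and $Q_5^2$ are positive. So $W*Q_5^2$, which vanishes at infinity, has a strict negative global minimum at $0$.

For small $\varepsilon>0$ take
$$p=5+\varepsilon^2,\qquad\gamma=\varepsilon^2,\qquad V=\varepsilon W,\qquad\omega=1.$$
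Assumptions 1--4 hold and $\omega_0<1$. Note that $K(v)=\|v\|_6^6+O(\varepsilon^2)$ on bounded subsets of $H^1$.

\textit{Step 2. The ground state.} Testing with $Q$ gives $\kappa<\kappa_\R$. By Lemma \ref{exist} there is a positive ground state $\varphi$. It is bounded in $H^1$ as $\varepsilon\to0$, and
\begin{equation}\label{two}
\kappa_\R+\varepsilon\frac{(W\varphi,\varphi)_2}{\|\varphi\|_{p+1}^2}-C\varepsilon^2\le\kappa\le\kappa_\R+\varepsilon\frac{(WQ,Q)_2}{\|Q\|_{p+1}^2}.
\end{equation}
In particular, the functions $\varphi$ form a minimizing family for $\|v\|_{H^1(\R)}^2/\|v\|_6^2$, and $\|\varphi\|_6\to\|Q_5\|_6$. Such a family is relatively compact in $H^1(\R)$ up to translations \cite{Li}, and its limits are translates of $Q_5$. So $\|\varphi-Q_5(\cdot-x_\varepsilon)\|_{H^1}\to0$ for some $x_\varepsilon\in\R$. By \eqref{two}, $(W*Q_5^2)(x_\varepsilon)\le(W*Q_5^2)(0)+o(1)$. Hence $x_\varepsilon\to0$ and $\varphi\to Q_5$ in $H^1$.

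Using $P(\varphi)=0$, we compute
\begin{align*}
\partial_\lambda^2E(\varphi^\lambda)|_{\lambda=1}&=\frac\gamma2\varphi(0)^2-\frac{k(k-2)}{p+1}K(\varphi)+\frac\varepsilon2\int_\R(x^2W''+3xW')\varphi^2dx\\
&=-\frac{c_2}2\varepsilon+o(\varepsilon).
\end{align*}
So \eqref{scal} holds for small $\varepsilon$.

\textit{Step 3. Global bounds.} By minimality and by \eqref{Z},
\begin{gather*}
2S(\varphi)\le2\max_{t>0}S(tQ_5)=M_5+\varepsilon(WQ_5,Q_5)_2+O(\varepsilon^2),\\
2E(\varphi)=Z(\varphi)=\varepsilon(WQ_5,Q_5)_2+\frac{c_1}2\varepsilon+o(\varepsilon).
\end{gather*}
Subtracting, we get $M(\varphi)\le M_5-\frac{c_1}2\varepsilon+o(\varepsilon)$. So all $u_0$ in some neighborhood of $\varphi$ satisfy
$$M(u_0)\le(1-c\varepsilon)M_5,\qquad E(u_0)\le C\varepsilon,\qquad\|u_0'\|_2\le C,$$
with $c,C>0$ independent of $\varepsilon$.

The sharp Gagliardo--Nirenberg inequality \cite{W83} states that $\|v\|_6^6\le3(M(v)/M_5)^2\|v'\|_2^2$. If $M(v)\le(1-c\varepsilon)M_5$ and $\|v'\|_2=R$, it gives
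$$E(v)\ge\frac\varepsilon2\big(cR^2-3M_5\big)-C_R\varepsilon^2.$$
Fix $R>C$ large, and then take $\varepsilon$ small, so that the right side exceeds $C\varepsilon$. By the conservation laws, $\|\partial_xu(t)\|_2$ never reaches $R$. The solution is therefore global and bounded in $H^1$.
\end{proof}

\appendix
\section{A weighted estimate}
Let Assumptions 1 and 4 hold. The function $(xV_e)'=V_e+xV_e'$ is integrable near $0$, so $xV_e(x)$ has a limit as $x\to0$. This limit is zero, because $V_e$ is integrable near $0$. Thus
\begin{equation}\label{xV}
xV_e(x)=\int_0^x\big(V_e(y)+yV_e'(y)\big)dy,\qquad C_V:=\sup_\Gamma\frac{|xV(x)|}{1+x}<\infty .
\end{equation}

\begin{lemma}\label{app}
Let $U\in L^\infty(\Gamma)$ be real, and suppose that $q(v)-(Uv,v)_2\ge c\|v\|_{H^1}^2$ on $H^1$ with $c>0$. If $f\in H^1$ solves $(H+\omega-U)f=y$ and $(1+x)y\in L^2$, then
$$\|(1+x)f\|_{H^1}+\|xf''\|_2\le C\|(1+x)y\|_2,$$
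where $C$ depends only on $c$ and on upper bounds for $|\omega|$, $\|U\|_\infty$ and $C_V$.
\end{lemma}

\begin{proof}
Coercivity gives $\|f\|_{H^1}\le C\|y\|_2$. Let $m_j=\min\{1+x,j\}$. Pairing the equation with $m_j^2f$, we obtain
$$c\|m_jf\|_{H^1}^2\le q(m_jf)-(Um_jf,m_jf)_2=\re(m_jy,m_jf)_2+\|m_j'f\|_2^2 .$$
Since $|m_j'|\le1$, letting $j\to\infty$ bounds $\|(1+x)f\|_{H^1}$. The remaining bound follows from $xf''=x(V+\omega-U)f-xy$ and \eqref{xV}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AQFF} R. Adami, C. Cacciapuoti, D. Finco, D. Noja, \emph{Variational properties and orbital stability of standing waves for NLS equation on a star graph}, J. Differential Equations 257 (2014), 3738--3777.
\bibitem{AG} J. Angulo Pava, N. Goloshchapova, \emph{Extension theory approach in the stability of the standing waves for the NLS equation with point interactions on a star graph}, arXiv:1507.02312.
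\bibitem{ACG} A. H. Ardila, L. Cely, N. Goloshchapova, \emph{Instability of ground states for the NLS equation with potential on the star graph}, arXiv:2102.12001.
\bibitem{FO} N. Fukaya, M. Ohta, \emph{Strong instability of standing waves for nonlinear Schr\"odinger equations with attractive inverse power potential}, Osaka J. Math. 56 (2019); arXiv:1804.02127.
\bibitem{FuO} R. Fukuizumi, M. Ohta, \emph{Instability of standing waves for nonlinear Schr\"odinger equations with potentials}, Differential Integral Equations 16 (2003), 691--706.
\bibitem{FOO} R. Fukuizumi, M. Ohta, T. Ozawa, \emph{Nonlinear Schr\"odinger equation with a point defect}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 837--845.
\bibitem{GO} N. Goloshchapova, M. Ohta, \emph{Blow-up and strong instability of standing waves for the NLS-$\delta$ equation on a star graph}, Nonlinear Anal. 196 (2020); arXiv:1908.07122.
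\bibitem{GR} J. M. Gon\c calves Ribeiro, \emph{Instability of symmetric stationary states for some nonlinear Schr\"odinger equations with an external magnetic field}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 54 (1991), 403--433.
\bibitem{GSS} M. Grillakis, J. Shatah, W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.
\bibitem{LFFKS} S. Le Coz, R. Fukuizumi, G. Fibich, B. Ksherim, Y. Sivan, \emph{Instability of bound states of a nonlinear Schr\"odinger equation with a Dirac potential}, Phys. D 237 (2008), 1103--1128.
\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.
\bibitem{OT} T. Ogawa, Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991), 317--330.
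\bibitem{Oh} M. Ohta, \emph{Instability of bound states for abstract nonlinear Schr\"odinger equations}, J. Funct. Anal. 261 (2011), 90--110.
\bibitem{OY} M. Ohta, T. Yamaguchi, \emph{Strong instability of standing waves for nonlinear Schr\"odinger equations with a delta potential}, RIMS K\^oky\^uroku Bessatsu B56 (2016); arXiv:1411.2620.
\bibitem{W83} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.
\bibitem{W86} M. I. Weinstein, \emph{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. 39 (1986), 51--67.
\end{thebibliography}

\end{document}
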